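\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}

\title{How Many Prices Does It Take to Sell Complements?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sale of $n$ indivisible complements to $L$ buyers. Anonymous package prices are known to clear this market, but there are $2^n$ of them, and we ask whether far fewer suffice. Firstly, we show that they do not, even for gross complements (supermodular values) and even approximately. For every $L\ge3$, approximating welfare within a factor below $L(L+1)/(4L-2)$ by any fixed margin requires prices with exponentially many parameters, and exponentially many bits in any auction. The attainable factor is therefore of order $L$ for a fixed number of buyers and $n^{1/2-o(1)}$ in general, as it is for unrestricted values. The same orders hold under complementarity of any fixed higher order. Secondly, we identify what few prices can achieve. Auctions based on item prices and value queries attain exactly the factor $L/2$. If complementarity holds at all orders, polynomially many bids yield anonymous prices that are arbitrarily close to equilibrium.
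\end{abstract}

\section{Introduction}

Spectrum licenses for adjacent regions, neighboring plots of land and connecting transport routes are worth more together than apart. For such goods, the existence of competitive equilibrium is well understood. If values are superadditive, anonymous package prices clear the market and an ascending auction finds them \citep{PU00,SY14}. \citet{Fin25} extends this result to a seller with subadditive packaging costs. All of these auctions may quote a separate price for each of the $2^n$ packages, so their practical value depends on whether a much shorter description of bids and prices would do.

For gross substitutes, $n$ item prices suffice \citep{KC82}. For unrestricted values, exponentially many prices are needed even for a coarse approximation \citep{Nis02,NS06}. For gross complements, no lower bound of this kind was known, to our knowledge, and there were reasons to hope that none exists. A buyer's demand can be computed in polynomial time. With two buyers, item prices clear the market \citep{BM97}. Moreover, the known hard markets are far from the class: they use zero--one values, which violate supermodularity as soon as a buyer has two minimal desired packages.

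This article shows that gross complements are, up to constant factors, as hard to sell as goods with unrestricted values. It also locates the point at which stronger complementarity starts to help.

Our first set of results consists of lower bounds. Fix any number $L\ge3$ of buyers with gross complements, and any factor below $L(L+1)/(4L-2)$. This threshold equals $6/5$ for three buyers and always exceeds $L/4$. Every family of prices that supports an equilibrium within this factor has exponentially many parameters, and every auction that attains it uses exponentially many bits (Theorem~\ref{thm:gross}). Prices may be personalized and nonlinear, and auctions may be adaptive and randomized. No computational assumption is made, and incentives play no role. With many buyers, the bound becomes $n^{1/2-\varepsilon}$ (Corollary~\ref{cor:sqrt}), whereas $O(\sqrt n)$ is attainable for arbitrary values. We then strengthen complementarity by requiring that all mixed differences of a valuation up to order $k$ are nonnegative; gross complements are the case $k=2$. For every fixed $k$, the lower bound remains linear in $L$ (Theorem~\ref{thm:order}).

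Our second set of results shows what few prices can do. Item prices support an equilibrium within the factor $L/2$, and no auction with subexponentially many value and item-price demand queries improves on it (Theorem~\ref{thm:item}). If complementarity holds at \emph{every} order, the picture changes. Each buyer can then summarize his values by $O(L^2n/\varepsilon^2)$ packages, and these bids determine anonymous prices within a factor $1+\varepsilon$ of equilibrium (Theorem~\ref{thm:total}). This is the class with nonnegative incremental values, the buyers' counterpart of the nonpositive incremental packaging costs in \citet{Fin25}.

The obstacle to a lower bound is that complementarity creates value. A buyer who values two overlapping packages must value their union more, and a buyer who values exponentially many may value the whole supply so highly that selling it to him is efficient. We design a market in which all the value forced by complementarity can be collected only by shutting the other buyers out. Summed over all buyers, it is then worth no more than one grand bundle, while a hidden agreement among the buyers is worth $\Omega(L)$ times as much.

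Our argument uses several earlier ideas. The reduction from multiparty set disjointness is due to \citet{Nis02}, and the view of prices as certificates to \citet{NS06}. Submodular functions with exponentially many planted sets were built by \citet{BH18} and, for communication lower bounds with substitutes, by \citet{DV13}. Our function for $k=2$ is, up to rounding, the nullity of an elementary split matroid \citep{JS17,BKSYY23}. The query lower bound follows the hidden-partition method of \citet{MSV08} and \citet{Von13}, and Theorem~\ref{thm:total} adapts the sampling of coverage functions in \citet{BDFKNR12}. The new ingredients are the market in which these functions are embedded and the valuations of higher order. Earlier hardness results for supermodular values are computational and use succinct valuations, which are easy to communicate \citep{LOS02,SS12}. \citet{RT15} derive non-existence of simple prices from complexity assumptions. \citet{ABDR12} and \citet{FFIILS15} obtain approximations by bounding the size of complementary groups of items, which we leave unrestricted.

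Section~\ref{sec:model} introduces the market. Section~\ref{sec:lower} presents the lower bounds and Section~\ref{sec:upper} the succinct equilibria. Section~\ref{sec:discussion} discusses packaging costs and what remains open, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendix.

\section{The Competitive Market with Complements}\label{sec:model}

\subsection{Preliminaries}

The set of items is $N=\{1,\dots,n\}$, and a \emph{package} is a subset of $N$. We write $[m]=\{1,\dots,m\}$ and $x_+=\max\{x,0\}$. For a set function $f$ and disjoint sets $S$ and $J$, the \emph{mixed difference} is
\[
\partial_Jf(S)=\sum_{I\subseteq J}(-1)^{|J\setminus I|}f(S\cup I).
\]
The \emph{incremental value} of a package $T$ is $\Delta f(T)=\partial_Tf(\emptyset)$. By M\"obius inversion,
\begin{equation}\label{eq:moebius}
f(S)=\sum_{T\subseteq S}\Delta f(T),\qquad \partial_Jf(S)=\sum_{T\subseteq S}\Delta f(T\cup J).
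\end{equation}

\subsection{Agents and Preferences}

There are one seller and $L\ge2$ buyers. Buyer $l\in[L]$ has quasi-linear utility and a valuation $v^l:2^N\to\R_+$ with $v^l(\emptyset)=0$. The seller has no costs until Section~\ref{sec:discussion}. We grade complementarity by the orders of \citet{Cho54}.

\begin{definition}[Order of complementarity]
A valuation $v$ has \emph{order $k$} if $\partial_Jv(S)\ge0$ for all disjoint $S,J$ with $1\le|J|\le k$. Items are \emph{gross complements} if $v$ has order $2$, and \emph{total complements} if $v$ has order $n$.
\end{definition}

Order $1$ is monotonicity. Order $2$ adds supermodularity, that is, $v(S)+v(T)\le v(S\cup T)+v(S\cap T)$ for all $S,T$. It implies superadditivity, and it ensures that raising the price of one item never raises the demand for another. By \eqref{eq:moebius}, items are total complements if and only if all incremental values are nonnegative.

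\begin{example}
Let $n=3$ and $v(S)=(|S|-1)_+$. Each pair has incremental value $1$ and the triple has incremental value $-1$. The items are gross complements but not total complements.
\end{example}

\subsection{Demand, Supply, and Equilibrium}

An \emph{allocation} $\pi=(\pi(1),\dots,\pi(L))$ consists of disjoint packages. Its welfare is $W(\pi)=\sum_lv^l(\pi(l))$, and $V=\max_\pi W(\pi)$. A \emph{price system} $p$ consists of a function $p^l:2^N\to\R$ for each buyer. It is \emph{anonymous} if these functions coincide. The best payoffs available to buyer $l$ and to the seller are
\[
U^l(p)=\max_{S\subseteq N}\bigl(v^l(S)-p^l(S)\bigr),\qquad R(p)=\max_\pi\sum_lp^l(\pi(l)).
\]
Let $D(p)=\sum_lU^l(p)+R(p)$. For every allocation $\pi$, the difference $D(p)-W(\pi)$ is the total amount by which the agents fall short of their best payoffs. In particular, $D(p)\ge V$.

\begin{definition}[Approximate equilibrium]
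For $\alpha\ge1$, the pair $(p,\pi)$ is an \emph{$\alpha$-equilibrium} if $D(p)\le\alpha W(\pi)$.
\end{definition}

A $1$-equilibrium is a Walrasian equilibrium with package prices \citep{BO02}, and every $\alpha$-equilibrium has welfare at least $V/\alpha$.

\begin{definition}[Price language]
A \emph{price language of size $(b,d)$} is a union of at most $2^b$ affine spaces of price systems, each of dimension at most $d$. It \emph{supports $\alpha$-equilibria} on a class of valuations if every market with valuations in the class has an $\alpha$-equilibrium whose prices lie in the language.
\end{definition}

Thus prices are described by $b$ bits and $d$ real numbers. Item prices have size $(0,n)$. Nested prices, which add up increments attached to $d$ freely chosen packages, have size $(nd,d)$.

An \emph{auction} is a randomized protocol in which the buyers, each knowing his own valuation, broadcast messages. The messages and the public randomness determine an allocation. The auction has \emph{ratio $\alpha$} on a class if its expected welfare is at least $V/\alpha$ in every market of the class.

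\section{Lower Bounds on Prices and Communication}\label{sec:lower}

Throughout this section, $L\ge3$ and $M=\lfloor n/L^2\rfloor\ge1$. We state the main results first and then construct the markets that prove them.

\begin{theorem}\label{thm:gross}
Let $\varepsilon\in(0,1)$, $t=\lceil e^{\varepsilon^2M/8}\rceil$, and
\[
1\le\alpha\le(1-\varepsilon)\,\frac{L(L+1)}{4L-2}.
\]
On the class of gross complements:
\begin{itemize}
\item[(a)] every price language of size $(b,d)$ that supports $\alpha$-equilibria satisfies
\begin{equation}\label{eq:size}
b+(d+L)\log_2(Lt+1)\ \ge\ t/L;
\end{equation}
\item[(b)] every auction with ratio $\alpha$ uses $\Omega(\varepsilon t/L^2)-O(L\log n)$ bits in the worst case.
\end{itemize}
\end{theorem}

For unrestricted values, \citet{Nis02} shows that a ratio below $L$ requires $e^{\Omega(n/L^2)}$ bits, up to polynomial factors. Theorem~\ref{thm:gross} matches this up to a constant in the ratio and a constant in the exponent. Taking $\varepsilon=1/5$ in the theorem gives the following.

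\begin{corollary}\label{cor:sqrt}
Fix $\delta\in(0,1/2)$, let $n$ be large, and let $L=\lfloor n^{1/2-\delta}\rfloor$. For gross complements, the factor $L/5$ requires $b+d\ge2^{\Omega(n^{2\delta})}$ in every price language and $2^{\Omega(n^{2\delta})}$ bits in every auction.
\end{corollary}

The exponent $1/2$ is optimal, because polynomially many demand queries give ratio $O(\sqrt n)$ for all monotone valuations \citep{BN09}. The next theorem shows that no fixed order of complementarity avoids these conclusions.

\begin{theorem}\label{thm:order}
Let $k\ge2$, $M\ge20k$, $t=\lceil e^{M/8}\rceil$, and $1\le\alpha\le1+10^{-7k}L$. On the class of valuations of order $k$, every price language that supports $\alpha$-equilibria satisfies \eqref{eq:size}, and every auction with ratio $\alpha$ uses $\Omega(10^{-7k}t/L^2)-O(L\log n)$ bits.
\end{theorem}

Hence three buyers already rule out an approximation scheme for each fixed $k$. With many buyers, the barrier $n^{1/2-o(1)}$ persists for all $k=o(\log n)$.

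\subsection{Hard Families}

Both theorems follow from markets in which high welfare is possible only if the buyers happen to favor a common plan.

\begin{definition}\label{def:family}
A \emph{$(t,A,B)$-family}, where $A,B>0$, consists of a set $C$ of $t$ \emph{plans}, an allocation $\pi_c$ for each $c\in C$, and a valuation $v^l_X$ for each $l\in[L]$ and $X\subseteq C$, such that
\begin{itemize}
\item[(H1)] $v^l_X(\pi_c(l))\ge A/L$ whenever $c\in X$;
\item[(H2)] if $X_1,\dots,X_L$ are pairwise disjoint, the market $(v^1_{X_1},\dots,v^L_{X_L})$ has $V\le B$.
\end{itemize}
The family is \emph{coarse} if all its valuations take values in one set of at most $(n+1)^2$ numbers.
\end{definition}

\begin{proposition}\label{prop:reduction}
Suppose that a class of valuations contains a $(t,A,B)$-family, and let $\alpha\ge1$.
\begin{itemize}
\item[(a)] If $\alpha B<A$, every price language that supports $\alpha$-equilibria on the class satisfies \eqref{eq:size}.
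\item[(b)] If the family is coarse, $\alpha\le L$, and $(1+\eta)\alpha B\le A$ for some $\eta\in(0,1]$, every auction with ratio $\alpha$ on the class uses $\Omega(\eta t/L^2)-O(L\log n)$ bits.
\end{itemize}
\end{proposition}

Intuitively, equilibrium prices must certify that no plan is favored by everyone. They must therefore name, for each plan, a buyer who does not favor it.

\subsection{Constructing the Market}\label{sec:market}

There are $M$ \emph{sites}. At each site a buyer can operate under standard $0$ or standard $1$, and different standards of different buyers interfere. Formally, there is an item $(x,l,h)$ for each site $x\in[M]$ and each ordered pair of distinct buyers $l,h$. This uses $ML(L-1)\le n$ items, and all other items are worthless. Buyer $l$ has two \emph{kits} at site $x$,
\[
K^l(x,0)=\{(x,l,h):h\ne l\},\qquad K^l(x,1)=\{(x,h,l):h\ne l\}.
\]
Let $\Lambda=[M]\times\{0,1\}$. The \emph{pattern} of a package $S$ for buyer $l$ is
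\[
P^l(S)=\{\lambda\in\Lambda:K^l(\lambda)\subseteq S\}.
\]
A plan will be a word $c\in\{0,1\}^M$. Its pattern is $G_c=\{(x,c_x):x\in[M]\}$, and $\operatorname{dist}$ denotes the Hamming distance between words.

\begin{example}\label{ex:hexagon}
With three buyers, a site has six items and six kits of two items each. The kits form a hexagon in which neighbors share an item, and each buyer owns two opposite kits. Three kits can be allocated only if all buyers use the same standard. A buyer who holds both of his kits leaves no kit for anyone else.
\end{example}

\begin{lemma}\label{lem:market}
For every word $c$ there is an allocation $\pi_c$ with $P^l(\pi_c(l))=G_c$ for all $l$. Conversely, fix any allocation, with patterns $P^1,\dots,P^L$. Let $y_l$ be the number of sites at which buyer $l$ holds both kits, and let $y=\sum_ly_l$. Then $y\le M$, and for all words $c,c'$ and buyers $l\ne h$,
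\begin{itemize}
\item[(i)] $\sum_l|P^l|\le LM-(L-2)y$;
\item[(ii)] $|P^l|-M\le y_l$;
\item[(iii)] $|G_c\setminus P^l|\ge y-y_l$;
\item[(iv)] $|G_c\setminus P^l|+|G_{c'}\setminus P^h|\ge\operatorname{dist}(c,c')$.
\end{itemize}
\end{lemma}

Part (ii) is the key property. Any value that a buyer obtains only from having more than $M$ kits requires exclusive control of sites, and only $M$ sites are available to all buyers together. The next lemma lets us define valuations directly on patterns.

\begin{lemma}\label{lem:compose}
If $F:2^\Lambda\to\R_+$ is a valuation of order $k$, then so is $S\mapsto F(P^l(S))$.
\end{lemma}

Plans are drawn from an error-correcting code. A set $C\subseteq\{0,1\}^M$ is a \emph{$\gamma$-code} if distinct words in $C$ have distance at least $\gamma M$. For $0<\gamma<1/2$ there is a $\gamma$-code with at least $e^{2(1/2-\gamma)^2M}$ words. Indeed, by Hoeffding's inequality each word is at distance less than $\gamma M$ from at most a fraction $e^{-2(1/2-\gamma)^2M}$ of all words, so greedy selection yields such a code.

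\subsection{Gross Complements}

Let $C$ be a $\gamma$-code. For $X\subseteq C$ and $P\subseteq\Lambda$, define
\begin{equation}\label{eq:F2}
F_X(P)=\max\Bigl\{0,\ \ |P|-M,\ \ \max_{c\in X}\bigl(\tfrac{\gamma}{2}M-|G_c\setminus P|\bigr)\Bigr\}.
\end{equation}
The last term rewards patterns close to a favored plan. The middle term pays what supermodularity demands for the union of several plans.

\begin{lemma}\label{lem:super}
For every $X\subseteq C$, the function $F_X$ is a valuation of order $2$.
\end{lemma}

We also pay a fixed amount per kit, which sharpens the bound when buyers are few.

\begin{proposition}\label{prop:gross}
Let $\beta=(1-\gamma/2)/(L-2)$. The valuations $v^l_X(S)=\beta|P^l(S)|+F_X(P^l(S))$ have order $2$ and form a coarse $(|C|,A,B)$-family with
\[
A=L(\beta+\gamma/2)M,\qquad B=(2\beta+1)M.
\]
\end{proposition}

\begin{example}
Continue Example~\ref{ex:hexagon} with $\gamma=1/2$, so that $\beta=3/4$. If the three buyers favor a common plan, each obtains value $M$ and welfare is $3M$. If no two of them favor the same plan, welfare is at most $5M/2$. Codes with $\gamma$ slightly below $1/2$ are exponentially large, which gives the threshold $6/5$.
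\end{example}

\subsection{Complements of Higher Order}

The kinks in \eqref{eq:F2} create negative differences of order three. We therefore replace the reward for a plan by a smooth peak, which is switched off only where the reward for additional kits is convex enough to compensate.

Fix $k\ge2$ and a $\frac14$-code $C$, and let
\[
a=\tfrac1{20},\qquad q=3k+1,\qquad\kappa=\frac{(2k+1)!}{(k!)^2},\qquad K=\kappa a^{-q}.
\]
Let $I(s)=\kappa\int_0^s\tau^k(1-\tau)^k\,d\tau$ for $s\in[0,1]$, so that $I(1)=1$, and extend $I$ by $0$ to the left and $1$ to the right. Put $g(z)=(1-z/a)_+^{k+1}$ and $\chi(e)=1-I(e/a-2)$. For a pattern $P$, let $z_c=|G_c\setminus P|/M$ measure its missing kits and $e_c=|P\setminus G_c|/M$ its extra kits relative to plan $c$. Define
\begin{equation}\label{eq:Fk}
H_X(P)=K\Bigl(\frac{|P|}{M}-1\Bigr)_+^{q}+\sum_{c\in X}g(z_c)\chi(e_c).
\end{equation}
We call $g(z_c)\chi(e_c)$ the \emph{peak} of $c$. It lies in $[0,1]$ and is positive only if $z_c<a$ and $e_c<3a$.

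\begin{lemma}\label{lem:smooth}
If $M\ge20k$, then $H_X$ is a valuation of order $k$, and at most one peak is positive at any pattern.
\end{lemma}

\begin{proposition}\label{prop:order}
Let $M\ge20k$ and $\beta=K/(L-2)$. The valuations $v^l_X(S)=\beta|P^l(S)|/M+H_X(P^l(S))$ have order $k$ and form a coarse $(|C|,\,L\beta+L,\,L\beta+1)$-family.
\end{proposition}

\section{Succinct Equilibria}\label{sec:upper}

\subsection{Item Prices}

Most auctions in use ask buyers for their demand at item prices, or for the value of a given package. For these auctions we determine the best ratio exactly. We assume that an indifferent buyer reports his largest demanded package, which is unique under gross complements.

\begin{theorem}\label{thm:item}
Suppose that items are gross complements.
\begin{itemize}
\item[(a)] There is an $(L/2)$-equilibrium with item prices. Its allocation can be found with polynomially many value queries.
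\item[(b)] Let $L\ge3$, $\varepsilon\in(0,1)$ and $M=\lfloor n/L^2\rfloor\ge1$. A randomized auction with ratio $(1-\varepsilon)L/2$ that uses only value queries and item-price demand queries makes at least $\bigl(\varepsilon e^{\varepsilon^2M/8}/(2L)-L\bigr)/n^{O(1)}$ queries.
\end{itemize}
\end{theorem}

Part (a) follows from the known two-buyer case, by selling everything to the best pair of buyers. Part (b) says that this simple rule is optimal among such auctions. Theorem~\ref{thm:gross} says that arbitrary messages improve on it by less than a factor of two.

\subsection{Total Complements}

When all incremental values are nonnegative, they can be sampled. Fix $\varepsilon\in(0,1]$ and let $r=\lceil16L^2(n+1)/\varepsilon^2\rceil$. Consider the following sealed-bid procedure.
\begin{enumerate}
\item Each buyer reports $v^l(N)$, and the seller announces $w=\max_lv^l(N)$.
\item Each buyer $l$ submits a list of at most $r$ nonempty packages, possibly with repetitions. His \emph{bid} $\tilde v^l(S)$ is $w/r$ times the number of listed packages contained in $S$.
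\item The seller chooses an allocation $\pi$ that maximizes $\sum_l\tilde v^l(\pi(l))$ and posts the prices $p(S)=\max_l\tilde v^l(S)$.
\end{enumerate}

\begin{theorem}\label{thm:total}
If items are total complements, every buyer has a list such that $|\tilde v^l(S)-v^l(S)|\le\varepsilon w/(4L)$ for all $S$. For any such lists, $(p,\pi)$ is a $(1+\varepsilon)$-equilibrium with anonymous prices, and $\pi$ maximizes the seller's revenue among all collections of disjoint packages. The prices lie in a language of size $(Lrn,1)$.
\end{theorem}

The theorem places no bound on the size or number of the packages with positive incremental value. The approximation, however, cannot be removed.

\begin{proposition}\label{prop:exact}
Let $L\ge3$ and $M=\lfloor n/L^2\rfloor\ge1$. Every price language that supports $1$-equilibria for total complements satisfies \eqref{eq:size} with $t=2^M$.
\end{proposition}

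\section{Discussion}\label{sec:discussion}

\paragraph{Packaging costs.}
Suppose, as in the existence theorem of \citet{Fin25}, that the seller pays a subadditive cost $c^0(S)$ for each package sold, with $c^0(\emptyset)=0$. Our lower bounds apply, since zero costs are a special case. In particular, no version of the ascending auctions of \citet{SY14} and \citet{Fin25} can both keep their domain and use subexponentially many bits. On the other hand, the procedure of Theorem~\ref{thm:total} carries over. The seller maximizes the sum of the net bids $\tilde v^l-c^0$, which are superadditive, and posts $p(S)=\max\{c^0(S),\max_l\tilde v^l(S)\}$. By the same proof, she maximizes her profit exactly, and each buyer is within $\varepsilon w/(2L)$ of his best payoff.

\paragraph{Information and computation.}
All results concern the information that bids and prices must carry. The seller's optimization in Theorem~\ref{thm:total} remains NP-hard, because single-minded values are total complements \citep{LOS02}. We also do not claim that truthful bidding is an equilibrium of that procedure.

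\paragraph{The exact constant.}
For unrestricted auctions we have not determined the optimal ratio exactly. With a fixed number of buyers and polynomial communication, it lies between $L(L+1)/(4L-2)$ and $L/2$; for three buyers, between $6/5$ and $3/2$. We have also not optimized the dependence on $k$ in Theorem~\ref{thm:order}, and we do not know the attainable ratio for orders between $\log n$ and $n$.

\section{Conclusion}\label{sec:conclusion}

Substitutes and complements both admit competitive equilibria, but the two existence results have very different practical content. Gross substitutes need one price per item. Gross complements need exponentially many prices as soon as there are three buyers, even for a coarse approximation, and no fixed order of complementarity changes this. Short bids and short price lists become possible, with an arbitrarily small loss, when all incremental values are nonnegative. This gives a reason to build bidding languages for complements from nonnegative increments, and shows that no concise language can cover all gross complements.

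\appendix
\section{Proofs}

Besides Hoeffding's inequality, we use four published facts.
\begin{itemize}
\item[(F1)] Given $H$ affine functions on an affine space of dimension $m$, the set of functions that are negative at a point takes at most $\sum_{i\le m}\binom Hi\le(H+1)^m$ distinct values \citep{Dud78,Sau72}.
\item[(F2)] Let $L$ players hold subsets of a $t$-element set. The subsets are promised either to be pairwise disjoint, or to have one common element and be otherwise disjoint. A randomized broadcast protocol that distinguishes the two cases with error at most $1/3$ uses $\Omega(t/L)$ bits \citep{Gro09,Jay09}.
\item[(F3)] If $f$ is supermodular, $f'$ is submodular and $f\le f'$, there are $m_0\in\R$ and $p\in\R^N$ with $f(S)\le m_0+\sum_{j\in S}p_j\le f'(S)$ for all $S$ \citep{Fra82}.
\item[(F4)] A maximizer of a supermodular function on $2^N$, and hence its largest maximizer, can be found with $n^{O(1)}$ evaluations \citep{Sch00}.
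\end{itemize}

\subsection{Proofs for Section~\ref{sec:lower}}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
(a) Consider the $L^t$ ordered partitions $(X_1,\dots,X_L)$ of $C$, with empty parts allowed. For each, choose an $\alpha$-equilibrium $(p,\pi)$ with $p$ in the language, and let $u^l=U^l(p)$. By (H2), $D(p)\le\alpha B<A$. Hence, for every plan $c$,
\[
\sum_l\bigl(u^l+p^l(\pi_c(l))\bigr)\le\sum_lu^l+R(p)<A,
\]
and so the set $E_c=\{l:u^l+p^l(\pi_c(l))<A/L\}$ is nonempty. If $l\in E_c$, then $v^l_{X_l}(\pi_c(l))\le u^l+p^l(\pi_c(l))<A/L$, and (H1) gives $c\notin X_l$.

It follows that a given tuple $(E_c)_{c\in C}$ arises from at most $(L-1)^t$ partitions. At least $(L/(L-1))^t\ge2^{t/L}$ distinct tuples therefore arise. Each tuple records which of $Lt$ fixed affine functions of $(p,u)$ are negative, and $(p,u)$ ranges over at most $2^b$ affine spaces of dimension at most $d+L$. By (F1), $2^b(Lt+1)^{d+L}\ge2^{t/L}$, which is \eqref{eq:size}.

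(b) Players holding sets $X_1,\dots,X_L\subseteq C$ as in (F2) run the auction on $(v^1_{X_1},\dots,v^L_{X_L})$. Each then announces his value for the outcome, using $O(\log n)$ bits because the family is coarse. If the sets are disjoint, welfare never exceeds $B$. If they have a common element, then $V\ge A$ by (H1). Since $V/\alpha\le\mathbb E[W]\le B+V\Pr[W>B]$, in this case
\[
\Pr[W>B]\ge\frac1\alpha-\frac BA\ge\frac{\eta}{(1+\eta)\alpha}\ge\frac\eta{2L}.
\]
The players repeat this $\lceil4L/\eta\rceil$ times and declare a common element if welfare ever exceeds $B$. The error is at most $e^{-2}<1/3$. If the auction uses $s$ bits, (F2) gives $\lceil4L/\eta\rceil(s+O(L\log n))=\Omega(t/L)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:market}]
Give buyer $l$ the kits $K^l(x,c_x)$ for $x\in[M]$. Kits of different buyers for the same standard are disjoint, and so are the two kits of one buyer at a site. This defines $\pi_c$.

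For $l\ne h$, the kits $K^l(x,0)$ and $K^h(x,1)$ share the item $(x,l,h)$. Thus two different buyers never hold different standards at one site. In particular, where one buyer holds both kits, no other buyer holds any. The sites counted by $y_1,\dots,y_L$ are therefore distinct, and $y\le M$. At each of these sites two kits are held in total, and at every other site each buyer holds at most one. This gives (i) and (ii). Buyer $l$ holds no kit at the $y-y_l$ sites where another buyer holds both, which gives (iii). At each site with $c_x\ne c'_x$, either $(x,c_x)\notin P^l$ or $(x,c'_x)\notin P^h$, which gives (iv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
Let $v(S)=F(P^l(S))$. Kits are nonempty, so $v(\emptyset)=0$. Fix disjoint $S,J\subseteq N$ with $1\le|J|\le k$. Suppose that some $j\in J$ lies in no kit of buyer $l$, or in a kit that is not contained in $S\cup J$. Then adding $j$ to a subset of $S\cup J$ never changes its pattern, so $\partial_Jv(S)=0$.

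Otherwise, the kits of buyer $l$ split $J$ into nonempty parts $J_1,\dots,J_s$, belonging to distinct $\lambda_1,\dots,\lambda_s\notin P^l(S)$. For $I\subseteq J$ we have $P^l(S\cup I)=P^l(S)\cup\{\lambda_i:J_i\subseteq I\}$. The signs $(-1)^{|J_i\setminus I_i|}$ sum to $-1$ over the proper subsets $I_i$ of $J_i$. Summing part by part gives $\partial_Jv(S)=\partial_{\{\lambda_1,\dots,\lambda_s\}}F(P^l(S))$, which is nonnegative because $1\le s\le k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:super}]
We have $F_X(P)=\max_Z\bigl(|P\cap Z|-\rho(Z)\bigr)$, where $Z$ ranges over $\emptyset$, $\Lambda$ and the sets $G_c$ with $c\in X$, and
\[
\rho(\emptyset)=0,\qquad\rho(\Lambda)=M,\qquad\rho(G_c)=(1-\gamma/2)M.
\]
Thus $F_X$ is monotone and $F_X(\emptyset)=0$. Let $Z$ and $Z'$ attain the maximum for $P$ and $Q$, respectively. Checking each element of $\Lambda$ gives
\begin{equation}\label{eq:uncross}
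|P\cap Z|+|Q\cap Z'|\le|(P\cup Q)\cap(Z\cup Z')|+|(P\cap Q)\cap(Z\cap Z')|.
\end{equation}
If $Z$ and $Z'$ are nested, then $\{Z\cup Z',Z\cap Z'\}=\{Z,Z'\}$. Subtracting $\rho(Z)+\rho(Z')$ from \eqref{eq:uncross} then yields $F_X(P)+F_X(Q)\le F_X(P\cup Q)+F_X(P\cap Q)$.

Otherwise $Z=G_c$ and $Z'=G_{c'}$ with $c\ne c'$, so $|Z\cap Z'|\le(1-\gamma)M$. By \eqref{eq:uncross},
\[
F_X(P)+F_X(Q)\le|P\cup Q|+(1-\gamma)M-(2-\gamma)M=|P\cup Q|-M\le F_X(P\cup Q).
\]
As $F_X(P\cap Q)\ge0$, supermodularity holds in this case too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gross}]
The valuations have order $2$ by Lemmas~\ref{lem:compose} and~\ref{lem:super}. Each value is determined by the two integers $|P|$ and $\max_{c\in X}|P\cap G_c|$, where the latter is $0$ if $X=\emptyset$. Both lie between $0$ and $n$, so the family is coarse. Condition (H1) holds because $F_X(G_c)=\gamma M/2$ for $c\in X$.

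For (H2), let the sets $X_l$ be pairwise disjoint and fix an allocation. Call buyer $l$ \emph{matched} if $\gamma M/2-|G_c\setminus P^l|>0$ for some $c\in X_l$. By Lemma~\ref{lem:market}(iv), at most one buyer is matched. By part (ii), every unmatched buyer has $F_{X_l}(P^l)\le y_l$.

Suppose first that $F_{X_l}(P^l)\le y_l$ for all $l$. By part (i),
\[
W\le\beta\bigl(LM-(L-2)y\bigr)+y=\beta LM+\tfrac\gamma2y\le(\beta L+\gamma/2)M.
\]
Otherwise $F_{X_s}(P^s)>y_s$ for the matched buyer $s$. His maximum in \eqref{eq:F2} is then attained by a plan, and part (iii) gives $F_{X_s}(P^s)\le\gamma M/2-(y-y_s)$. The other buyers contribute at most $y-y_s$ to $\sum_lF_{X_l}(P^l)$, so again $W\le(\beta L+\gamma/2)M$. Finally, $\beta L+\gamma/2=2\beta+1$ by the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gross}]
Let $\gamma=1/2-\varepsilon/4$, and take a $\gamma$-code with exactly $t$ words. The family of Proposition~\ref{prop:gross} satisfies
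\[
\frac AB=\frac{L\bigl(1+(L-3)\gamma/2\bigr)}{L-\gamma}\ge\frac{L(L+1)}{4L-2}\cdot\frac{1-\varepsilon/2}{1+\varepsilon/4}\ge\frac{L(L+1)}{4L-2}\Bigl(1-\frac{3\varepsilon}4\Bigr)\ge\Bigl(1+\frac\varepsilon4\Bigr)\alpha.
\]
Apply Proposition~\ref{prop:reduction} with $\eta=\varepsilon/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Clearly $H_X\ge0$ and $H_X(\emptyset)=0$. Fix disjoint $P,J\subseteq\Lambda$ with $|J|\le k$, and let $\mathcal Q$ be the collection of patterns between $P$ and $Q=P\cup J$.

\emph{Step 1: at most one peak is positive anywhere on $\mathcal Q$.} Suppose that the peaks of $c\ne c'$ are each positive at some member of $\mathcal Q$. Then $z_c(Q)<a$ and $e_{c'}(Q)<3a+k/M\le4a$. But $|G_c\setminus G_{c'}|\ge M/4$, so $e_{c'}(Q)\ge1/4-z_c(Q)>4a$, a contradiction. The case $J=\emptyset$ is the second claim of the lemma.

\emph{Step 2: reduction to two variables.} If no peak is positive on $\mathcal Q$, then $H_X$ equals $K(|\cdot|/M-1)_+^q$ there, and all derivatives of $s\mapsto s_+^q$ up to order $k$ are nonnegative. Otherwise, for the one relevant plan $c$, we have $H_X=\Phi(1-z_c,e_c)$ on $\mathcal Q$, where
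\[
\Phi(u,e)=K(u+e-1)_+^q+g(1-u)\chi(e),\qquad(u,e)\in[0,1]^2.
\]
The function $\Phi$ is $k$ times continuously differentiable. Adding an element of $J$ raises either $u$ or $e$ by $1/M$. Hence $\partial_JH_X(P)$ is an iterated integral of a partial derivative $\partial_u^i\partial_e^j\Phi$ with $i+j=|J|$. It suffices to show that these derivatives are nonnegative for $1\le i+j\le k$.

\emph{Step 3: the derivatives.} Write $(m)_i=m(m-1)\cdots(m-i+1)$ and $z=1-u\ge0$. Then
\[
\partial_u^i\partial_e^j\Phi=K(q)_{i+j}(e-z)_+^{q-i-j}+(k+1)_i\,a^{-i}(1-z/a)_+^{k+1-i}\,\chi^{(j)}(e).
\]
If $j=0$, both terms are nonnegative. If $j\ge1$, the second term vanishes unless $z<a$ and $2a<e<3a$. In that case $e-z>a$, so the first term is at least $\kappa(q)_{i+j}a^{-i-j}$.

By the Leibniz rule and Vandermonde's identity, the $m$-th derivative of $\tau^k(1-\tau)^k$ on $[0,1]$ has absolute value at most $\sum_h\binom mh(k)_h(k)_{m-h}=(2k)_m$. Thus $|\chi^{(j)}|\le\kappa(2k)_{j-1}a^{-j}$, and the second term has absolute value at most $\kappa(k+1)_i(2k)_{j-1}a^{-i-j}$. Since $q-i\ge2k$,
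\[
(k+1)_i(2k)_{j-1}\le(q)_i(q-i)_j=(q)_{i+j}.
\]
The first term therefore dominates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
The valuations have order $k$ by Lemmas~\ref{lem:compose} and~\ref{lem:smooth}. If the peak of $c$ is positive at $P$, then $c$ is the unique plan in $C$ maximizing $|P\cap G_c|$. Indeed, another plan $c'$ with $z_{c'}\le z_c<a$ would force $e_c>1/4-a>3a$. Values are therefore determined by $|P|$ and $\max_{c\in X}|P\cap G_c|$, and the family is coarse. Condition (H1) holds because $H_X(G_c)=1$ for $c\in X$.

For (H2), let the sets $X_l$ be pairwise disjoint and fix an allocation. Since $2a<1/4$, Lemma~\ref{lem:market}(iv) shows that at most one buyer has a positive peak. By Lemma~\ref{lem:smooth}, peaks contribute at most $1$ to welfare. By Lemma~\ref{lem:market}(ii), the first term of \eqref{eq:Fk} is at most $K(y_l/M)^q\le Ky_l/M$ for buyer $l$. With part (i) and $(L-2)\beta=K$,
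\[
W\le\beta\Bigl(L-(L-2)\frac yM\Bigr)+K\frac yM+1=L\beta+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Take a $\frac14$-code with exactly $t$ words and the family of Proposition~\ref{prop:order}. We have $L\beta\le3K$ and $1\le K\le(2k+1)4^k20^{3k+1}\le10^{6k}$. With $\eta=10^{-7k}$,
\[
\frac AB=1+\frac{L-1}{L\beta+1}\ge1+\frac L{6K}\ge1+2\eta L\ge(1+\eta)(1+\eta L)\ge(1+\eta)\alpha.
\]
Apply Proposition~\ref{prop:reduction}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:item}]
(a) For buyers $l\ne h$, let $V^{lh}=\max_S\bigl(v^l(S)+v^h(N\setminus S)\bigr)$. The maximand is supermodular, so by (F4) we can find the allocation $\pi$ that attains the largest $V^{lh}$ with polynomially many value queries.

Apply (F3) to $v^l$ and $S\mapsto V^{lh}-v^h(N\setminus S)$. This yields item prices $p^{lh}$ with
\[
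U^l(p^{lh})+U^h(p^{lh})+p^{lh}(N)\le V^{lh}.
\]
We may assume $p^{lh}\ge0$. Indeed, raising a price from $-\delta<0$ to $0$ raises $p^{lh}(N)$ by $\delta$ and, by monotonicity, lowers each of the two utilities by $\delta$.

Let $p=\frac1{L-1}\sum_{\{l,h\}}p^{lh}$, summing over unordered pairs. For each $l$ we have $p\ge\frac1{L-1}\sum_{h\ne l}p^{lh}$. As $U^l$ is nonincreasing and convex in item prices, $U^l(p)\le\frac1{L-1}\sum_{h\ne l}U^l(p^{lh})$. Since $R(p)=p(N)$,
\[
D(p)\le\frac1{L-1}\sum_{\{l,h\}}V^{lh}\le\frac L2\,W(\pi).
\]

(b) By (F4), a demand query can be simulated by $n^{O(1)}$ value queries. It therefore suffices to show that an auction with $Q$ value queries satisfies $Q+L\ge\varepsilon e^{\varepsilon^2M/8}/(2L)$.

Use the market of Section~\ref{sec:market}. In the \emph{base market}, all buyers value patterns by $F(P)=(|P|-M)_+$. In \emph{market $c$}, for $c\in\{0,1\}^M$, they value patterns by
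\[
F_c(P)=\max\bigl\{F(P),\ |P\cap G_c|-(1/2+\varepsilon/4)M\bigr\}.
\]
These valuations have order $2$, by the nested case in the proof of Lemma~\ref{lem:super} and by Lemma~\ref{lem:compose}. By Lemma~\ref{lem:market}, the base market has $V\le M$ and market $c$ has $V\ge(1-\varepsilon/2)LM/2$. Moreover, $V\le LM$ in market $c$, since $F_c\le M$.

As $F(P)\ge(|P|-M)/2$, the inequality $F_c(P)>F(P)$ implies $|P\cap G_c|-|P|/2>\varepsilon M/4$. For fixed $P$ and uniformly random $c$, the left-hand side is a sum of at most $M$ independent terms, each uniform on $\{-1/2,1/2\}$. By Hoeffding's inequality, $\Pr[F_c(P)\ne F(P)]\le e^{-\varepsilon^2M/8}$.

Fix the auction's randomness and run it on the base market. It queries at most $Q$ packages and allocates $L$ packages. With probability at least $1-(Q+L)e^{-\varepsilon^2M/8}$ over $c$, market $c$ assigns the same values to all of them. In that event, the auction makes the same allocation in market $c$ and obtains welfare at most $M$. Its expected welfare for random $c$ is thus at most $M+(Q+L)e^{-\varepsilon^2M/8}LM$. The ratio $(1-\varepsilon)L/2$ requires at least $M(1-\varepsilon/2)/(1-\varepsilon)\ge(1+\varepsilon/2)M$. Comparing the two bounds proves the claim.
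\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
The case $w=0$ is trivial. Let $w>0$ and $\delta=\varepsilon/(4L)$. Buyer $l$ makes $r$ independent draws. Each draw gives the nonempty package $T$ with probability $\Delta v^l(T)/w$, and is blank otherwise. This is well defined, because the incremental values are nonnegative and sum to $v^l(N)\le w$. He lists the packages drawn. By \eqref{eq:moebius}, $\mathbb E[\tilde v^l(S)]=v^l(S)$. By Hoeffding's inequality and a union bound over packages, some error exceeds $\delta w$ with probability at most $2^{n+1}e^{-2\delta^2r}<1$. A suitable list therefore exists.

Let $\tilde V=\sum_l\tilde v^l(\pi(l))$. Given any disjoint packages, assign each to a buyer with the highest bid for it and merge the packages of each buyer. Bids are superadditive, so the prices of these packages sum to at most $\tilde V$. Since $p\ge\tilde v^l$ for all $l$, the allocation $\pi$ earns at least $\tilde V$. Hence $\pi$ maximizes revenue, $R(p)=\tilde V$, and $p(\pi(l))=\tilde v^l(\pi(l))$ for all $l$.

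Moreover, $U^l(p)\le\max_S\bigl(v^l(S)-\tilde v^l(S)\bigr)\le\delta w$, and $\tilde V\le W(\pi)+L\delta w$. Using $w\le V\le D(p)$,
\[
D(p)\le W(\pi)+2L\delta w\le W(\pi)+\frac\varepsilon2D(p),
\]
so $D(p)\le(1+\varepsilon)W(\pi)$. Finally, the lists are described by $Lrn$ bits, with the empty set as a blank, and for fixed lists the prices are linear in $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Use the market of Section~\ref{sec:market} with $C=\{0,1\}^M$ and $t=2^M$, and let
\[
v^l_X(S)=t\,|P^l(S)|+\bigl|\{c\in X:G_c\subseteq P^l(S)\}\bigr|.
\]
This is a nonnegative combination of functions $\mathbf 1[T\subseteq S]$ with $T\ne\emptyset$, so items are total complements. Condition (H1) holds with $A=tLM+L$.

Let the sets $X_l$ be pairwise disjoint and fix an allocation. If $y\ge1$, the first terms sum to at most $tLM-t$ by Lemma~\ref{lem:market}(i), and the second terms sum to at most $|C|=t$. If $y=0$, each pattern contains at most one set $G_c$. By Lemma~\ref{lem:market}(iv), all buyers whose patterns contain such a set contain the same one, and at most one of them favors it. Thus (H2) holds with $B=tLM+1<A$. Apply Proposition~\ref{prop:reduction}(a) with $\alpha=1$.
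\end{proof}

\end{document}
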